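\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm,dsfont}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{conventions}{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
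\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Motivic formality and intersections of three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiplicative Chow--K\"unneth decomposition is a grading of the motive that
respects the product up to homotopy. Laterveer constructed one for
even-dimensional intersections of three quadrics and for double planes. We show
that the two families behave differently once higher homotopies are included.
For intersections of three quadrics of even dimension at least $10$, the grading
lifts to the commutative algebra in Voevodsky's category. For a very general
double plane of degree $6k\ge 54$ there is no such grading, even on the
associative algebra. The obstruction is a Massey product of three divisors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety, with rational Chow ring
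$A^\ast(X)$. The work of Beauville--Voisin on K3 surfaces \cite{BV} led Beauville
\cite{Be} to ask when the conjectural Bloch--Beilinson filtration on $A^\ast(X)$
comes from a ring grading. Shen--Vial \cite{SV} turned this into a question about
motives: a {\em multiplicative Chow--K\"unneth\/} (MCK) decomposition is a
grading of the Chow motive $\hh(X)$ by cohomological degree, compatible with the
product. Our starting point is the following result.

\begin{theorem}[Laterveer \cite{La}]\label{lat}
Smooth even-dimensional complete intersections of three quadrics have an MCK
decomposition. So do smooth double planes.
\end{theorem}

The two statements are closely linked: a net of quadrics defines a double plane,
and up to a twist the two varieties have the same primitive motive.

In Voevodsky's category, $\hh(X)$ is a commutative algebra up to coherent
homotopy. This structure contains the Massey products on higher Chow groups,
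about which an MCK decomposition gives no direct information. We call $X$
{\em motivically formal\/} if this algebra can be graded by cohomological degree
(Definition \ref{def:formal}). Our first result strengthens the first half of
Theorem \ref{lat} in large dimension.

\begin{thm}[=Theorem \ref{main}]
Every smooth complete intersection of three quadrics of even dimension
$n\ge 10$ is motivically formal. The same holds for two quadrics and odd
$n\ge 7$.
\end{thm}

One might expect the double plane to follow. It does not.

\begin{thm}[=Theorem \ref{main2}]
Let $k\ge 9$. The double cover of $\PP^2$ branched along a very general curve of
degree $6k$ is not motivically formal. Its motive cannot be graded by
cohomological degree even as an associative algebra.
\end{thm}

Thus motivic formality is strictly stronger than the existence of an MCK
decomposition, already for simply connected surfaces.

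The first theorem follows from a general criterion (Theorem \ref{crit}). This is
modelled on Miller's formality theorem for highly connected manifolds \cite{Mi},
with coniveau in place of connectivity. For the second, we specialize to a
two-nodal double plane that covers a fixed K3 surface. On its resolution there is
a Massey product of three divisors. As one node moves, the image of this product
on the K3 surface acquires a residue, and the residue is non-zero by Mumford's
theorem. Neither proof uses Theorem \ref{lat}.

The closest earlier work concerns realizations of $\hh(X)$. Voisin \cite{Vo}
studied multiplicative decompositions of $R\pi_\ast\QQ$ in families.
Carlson--Clemens--Morgan \cite{CCM} found non-split mixed Hodge structures on
$\pi_3$ of projective manifolds. Cirici--Horel \cite{CH} deduce formality from
weight gradings, and Magalh\~aes \cite[Proposition 8.6]{Ma} shows that an MCK
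decomposition kills the first obstruction to mixed Hodge formality. Massey
products in Deligne cohomology go back to Deninger \cite{De}. Our obstruction was
suggested by Collino's higher cycle on hyperelliptic Jacobians \cite{Co}.

We should say what is not proved here. The deepest question left by \cite{La} is
whether these varieties have finite-dimensional motive in Kimura's sense, which
would make the tautological rings of all their powers inject into cohomology. We
do not settle it. We also do not treat three quadrics in even dimension $n\le 8$,
or double planes of other degrees.

\begin{conventions}
All coefficients are rational. We write $\DM$ for the stable symmetric monoidal
$\infty$-category of motives over $\C$ (cf. \cite{CD}), and $\Hom$ for homotopy
classes of maps. Algebras are understood in the $\infty$-categorical sense. For
$p\colon X\to\Spec\C$ smooth, $\hh(X):=p_\ast\one$ is a commutative algebra. We
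set $\LL:=\one(-1)[-2]$ and
\[ H^{i,j}(X):=\Hom\bigl(\one,\hh(X)(j)[i]\bigr)=A^j(X,2j-i)\ .\]
Chow motives form a full subcategory of the homotopy category of $\DM$. The class
in $H^{1,1}$ of a unit $a$ is written $\{a\}$.
\end{conventions}

\section{Preliminaries}

\subsection{Intersections of quadrics}

Let $Y$ be smooth projective of dimension $n$, with an ample class $h$ of degree
$d$. The {\em primitive motive\/} $M$ of $(Y,h)$ is the image of the projector
\[ \pi:=\Delta_Y-\frac1d\sum_{j=0}^n h^{n-j}\times h^j\ ,\]
so that $\hh(Y)=M\oplus\bigoplus_{j=0}^n\LL^j$. We write $h\cdot M=0$ if the
multiplication map $\LL\otimes M\to\hh(Y)$ vanishes. Equivalently,
$(h\times 1)\cdot\pi=0$.

\begin{proposition}\label{quadrics}
Let $r\in\{2,3\}$, and let $Y\subset\PP^{n+r}$ be a smooth complete intersection
of $r$ quadrics, with $n+r$ odd. Put $c:=(n-r+1)/2$.

\noindent{\rm (i)} $M$ is a direct summand of $\hh(Z)\otimes\LL^c$ for some
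smooth projective $Z$.

\noindent{\rm (ii)} $h\cdot M=0$.
\end{proposition}

\begin{proof}
(i) Otwinowska \cite{Ot} proved that $A_i(Y)=\QQ\,h^{n-i}$ for $i<c$. Hence
$A_i(M)=0$ for $i<c$. By the Bloch--Srinivas argument (\cite{BS}, cf. \cite{Vi}),
$\pi$ is supported on $Y\times W$ with $W\subset Y$ of codimension $c$. Take for
$Z$ a resolution of $W$.

(ii) This relation is due to Laterveer \cite{La}, \cite{La2}; we give a direct
proof. Let $\Lambda\cong\PP^{r-1}$ be the linear system of quadrics containing
$Y$. Put $N:=n+r+1$, and let $D\subset\Lambda$ be the discriminant, of degree
$N$. By specialization we may take $Y$ general, so that $D$ is smooth and
parametrizes quadrics of corank one. The total space
$i\colon\Qq\hookrightarrow\Lambda\times\PP^{N-1}$ is a smooth divisor of class
$\xi+2h$, where $\xi$ is the hyperplane class of $\Lambda$.

Let $z\in A^\ast(\Qq\times Y)$ satisfy $i_\ast z=0$. We claim that $hz=0$. Since
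$(\xi+2h)z=i^\ast i_\ast z=0$, it is enough to prove $\xi z=0$. Now $N\xi z$ is
the push-forward of the restriction $z_D\in A_\ast(\Qq_D\times Y)$. The fibers of
$\Qq_D\to D$ are cones over smooth quadrics of odd dimension. Over any field,
their rational Chow groups are spanned by powers of $h$. By noetherian induction,
\[ z_D=\sum_{j=0}^{N-2}h^j a_j\ ,\qquad a_j\in A_\ast(D\times Y)\ .\]
Pushing forward to $D\times\PP^{N-1}\times Y$ gives
$(\xi+2h)\sum_j h^ja_j=0$. By the projective bundle formula, $a_{N-2}$,
$a_{N-3}$, \dots, $a_0$ vanish in turn. This proves the claim.

Let $\epsilon\colon\Lambda\times Y\hookrightarrow\Qq$ be the inclusion and
$p\colon\Lambda\times Y\to Y$ the projection. The normal bundle of $\epsilon$ is
the kernel of $\OO(2h)^{\oplus r}\to\OO(\xi+2h)$, and so
$p_\ast\epsilon^\ast\epsilon_\ast p^\ast=(-1)^{r-1}$. In particular
$\epsilon_\ast p^\ast\colon A^\ast(Y\times Y)\to A^\ast(\Qq\times Y)$ is
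injective. The push-forward of $\pi$ to $\PP^{N-1}\times Y$ is zero, so the claim
applies to $z=\epsilon_\ast p^\ast\pi$. It gives $(h\times1)\cdot\pi=0$.
\end{proof}

\subsection{Motivic formality}

\begin{definition}\label{def:formal}
A smooth projective variety $X$ is {\em motivically formal\/} if there are an
$\NN$-graded commutative algebra $B^\bullet$ in $\DM$ and an equivalence of
commutative algebras
\[ \bigoplus_{i=0}^{2\dim X} B^i\ \simeq\ \hh(X)\ ,\]
where $B^i=0$ for $i>2\dim X$, such that the projector onto $B^i$ acts on
$H^\ast(X,\QQ_\ell)$ as the projector onto $H^i$. Replacing ``commutative'' by
``associative'' defines the weaker notion of an {\em associatively formal\/}
variety.
\end{definition}

Either property gives an MCK decomposition, on passing to the homotopy category.
Both make sense over any algebraically closed field of characteristic zero, and
are preserved by isomorphisms of the base field.

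\begin{lemma}\label{vanish}
If $Z$ is smooth projective and $j-i>n$, then
$\Hom\bigl(\hh(Z)\otimes\LL^j[i],\LL^n\bigr)=0$.
\end{lemma}

\begin{proof}
We may assume $Z$ has pure dimension $e$. By duality the group is
$A^{e+j-n}(Z,i)$, and this vanishes because $e+j-n>e+i$.
\end{proof}

\section{A criterion for formality}

\subsection{Uniqueness of algebra structures}

The following is a form of the usual obstruction theory for commutative algebras.
We prove it because our algebras are not augmented.

\begin{lemma}\label{unique}
Let $\CC$ be a $\QQ$-linear, stable, presentably symmetric monoidal
$\infty$-category. Let $A,A'$ be commutative algebras in $\CC$, both with
underlying object $\one\oplus V$ and with unit the first inclusion. Assume that
the two products $\Sym^2V\to\one\oplus V$ are homotopic, and that
\[ \Hom\bigl(V^{\otimes k}[k-2],\one\oplus V\bigr)=0\qquad\forall\ k\ge3\ .\]
Then $A\simeq A'$ as commutative algebras.
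\end{lemma}

\begin{proof}
Define graded algebras $G_k$ as follows. Let $G_1:=\Sym V$, with $V$ in weight
$1$. Given $G_k$, let $N_k$ be its part of weight $k+1$, and put
$G_{k+1}:=G_k\otimes_{\Sym N_k}\one$. Then $G_k$ vanishes in weights
$2,\dots,k$, and the colimit of the $G_k$ is the trivial square-zero extension
$\one\oplus V$. By construction, its derived indecomposables in weight $k+1$ are
$N_k[1]$. They are also computed by the Harrison complex, whose differential
vanishes for a square-zero extension (cf. \cite[Section 13.1]{LV}). It follows
that $N_k$ is a direct summand of $V^{\otimes(k+1)}[k-1]$.

We now build increasingly filtered commutative algebras $B_k$ with
$\gr B_k=G_k$, together with algebra maps $B_k\to A$ and $B_k\to A'$ restricting
to the identity on $F_1B_k=\one\oplus V$. Start with $B_1:=\Sym V$. Given $B_k$,
there is a triangle
\[ \one\oplus V\ \to\ F_{k+1}B_k\ \to\ N_k\ .\]
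The two algebra maps give two retractions $r,r'$ of the first arrow. Their
difference factors through a map $N_k\to\one\oplus V$. For $k=1$ this is the
difference of the two products, and for $k\ge2$ it lies in a group assumed to
vanish. So $r$ and $r'$ are homotopic.

Let $s\colon N_k\to F_{k+1}B_k$ be the section with $rs=0$. Place $N_k$ in
filtration $k+1$, and use $s$ to form $B_{k+1}:=B_k\otimes_{\Sym N_k}\one$. Then
$\gr B_{k+1}=G_{k+1}$. Both algebra maps extend to $B_{k+1}$, since
$rs=r's=0$.

The colimit of the $B_k$ has underlying object $\one\oplus V$, and maps by
equivalences to $A$ and to $A'$.
\end{proof}

\subsection{Algebras over a truncated polynomial ring}

\begin{notation}
Fix $n\ge2$. As $\wedge^2\LL=0$, there is a symmetric monoidal functor from
$\NN$-graded complexes of $\QQ$-vector spaces to $\DM$ that preserves colimits
and sends the generator of weight $1$ to $\LL$. Let
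\[ P:=\Sym\LL\otimes_{\Sym(\LL^{n+1})}\one=\bigoplus_{j=0}^n\LL^j\]
be the image of $\QQ[h]/(h^{n+1})$.
\end{notation}

We carry over three facts about $\QQ[h]/(h^{n+1})$. First, this algebra is
self-dual. So for any $P$-module $U$, the projection $P\to\LL^n$ induces
\begin{equation}\label{dual} \Hom_P(U,P)=\Hom(U,\LL^n)\ .\end{equation}
Second, the periodic resolution builds the $P$-module $\one$ from cells
$P\otimes\LL^{j_i}[i]$, $i\ge0$, where
\[ j_{2m}=m(n+1)\ ,\qquad j_{2m+1}=m(n+1)+1\ .\]
Hence
\[ E:=\one\otimes_P\one=\bigoplus_{i\ge0}\LL^{j_i}[i]\ .\]
Note that $j_i-i=0$ for $i\le1$, and $j_i-i\ge n-1$ for $i\ge2$. Third, the
$P$-linear map $\theta\colon\one\to\LL[1]$ corresponding to the summand $i=1$ has
square zero, because $j_2\ne2$.

\begin{definition}
Let $M$ be a Chow motive, and $q\colon\Sym^2M\to\LL^n$ a non-degenerate pairing.
A commutative $P$-algebra $A$ is {\em of type $(M,q)$\/} if there is a
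decomposition $A=P\oplus M$ in $\DM$, the first inclusion being the unit, such
that $h\cdot M=0$ and the composition $M\otimes M\to A\to\LL^n$ is $q$.
\end{definition}

\begin{proposition}\label{rigid}
Assume $M$ is a direct summand of $\hh(Z)\otimes\LL^c$, with $Z$ smooth
projective and $3c\ge n+2$. Then any two algebras of type $(M,q)$ are equivalent.
\end{proposition}

\begin{proof}
Let $A$ be of type $(M,q)$. By \eqref{dual}, the projection $A\to\LL^n$ defines a
$P$-linear retraction $A\to P$. It vanishes on $M$ because $h\cdot M=0$. So
$A=P\oplus\widetilde M$ as $P$-modules, where $\widetilde M$ has underlying
motive $M$. Let $M_0$ denote $M$ with $P$ acting through $P\to\one$.

\smallskip\noindent{\em Step 1: $\widetilde M\simeq M_0$.}
We extend the action map $P\otimes M\to\widetilde M$ over the cells of
$M_0=\one\otimes M$. As $q$ is non-degenerate, the obstruction for the $i$th cell
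lies in
\[ \Hom\bigl(M\otimes\LL^{j_i}[i-1],M\bigr)
  =\Hom\bigl(M^{\otimes2}\otimes\LL^{j_i}[i-1],\LL^n\bigr)\ .\]
For $i=1$ the obstruction is multiplication by $h$, which is zero. For $i\ge2$
the group vanishes by Lemma \ref{vanish}. We obtain a $P$-linear map
$M_0\to\widetilde M$ inducing the identity of $M$.

\smallskip\noindent{\em Step 2: normalizing the pairing.}
Let $\beta\colon M_0\otimes_PM_0\to P$ be the $P$-component of the product. Let
$\beta_0$ be the pairing corresponding under \eqref{dual} to
\[ M_0\otimes_PM_0\ \to\ M\otimes M\ \xrightarrow{q}\ \LL^n\ .\]
Both are symmetric. Both identify $M_0$ with the internal Hom from $M_0$ to $P$,
since on underlying motives both identifications are given by $q$. Hence
$\beta=\beta_0\circ((1+\nu)\otimes1)$, where $\nu\in\End_P(M_0)$ is self-adjoint
for $\beta_0$ and induces zero on $M$. By Lemma \ref{vanish},
\[ \End_P(M_0)=\Hom(M\otimes E,M)=\End(M)\oplus\Hom(M\otimes\LL[1],M)\ .\]
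So $\nu$ is the composition of $\theta$ with a map $M\otimes\LL[1]\to M$, and
$\nu^2=0$. Therefore
\[ \beta=\beta_0\circ\bigl((1+\nu/2)\otimes(1+\nu/2)\bigr)\ .\]
Changing the equivalence of Step 1 by an automorphism of $M_0$, we may assume
$\beta=\beta_0$.

\smallskip\noindent{\em Step 3: higher products.}
The motive underlying $M_0^{\otimes_Pk}$ is
$M^{\otimes k}\otimes E^{\otimes(k-1)}$. By \eqref{dual} and Lemma \ref{vanish},
\[ \Hom_P\bigl(M_0^{\otimes_Pk}[k-2],P\bigr)=0\qquad\forall\ k\ge3\ ,\]
because $kc-k+2\ge3c-1>n$. Using $\beta_0$, we also get
\[ \Hom_P\bigl(M_0^{\otimes_Pk}[k-2],M_0\bigr)
  =\Hom_P\bigl(M_0^{\otimes_P(k+1)}[k-2],P\bigr)=0\qquad\forall\ k\ge2\ ,\]
because $(k+1)c-k+2\ge3c>n$. The case $k=2$ shows that the product on $M_0$ is
$(\beta_0,0)$, which does not depend on $A$. We conclude by Lemma \ref{unique},
applied in the category of $P$-modules.
\end{proof}

\begin{theorem}\label{crit}
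Let $(Y,h)$ be a smooth polarized variety of dimension $n\ge2$, with primitive
motive $M$. Assume that $h\cdot M=0$, and that $M$ is a direct summand of
$\hh(Z)\otimes\LL^c$, with $Z$ smooth projective and $3c\ge n+2$. Then $Y$ is
motivically formal.
\end{theorem}

\begin{proof}
The class $h$ and a null-homotopy of $h^{n+1}$ make $\hh(Y)$ a commutative
$P$-algebra. It is of type $(M,q)$, where $q$ is the intersection pairing divided
by the degree. By Proposition \ref{rigid}, it remains to construct a graded
algebra of type $(M,q)$, with $\LL$ in degree $2$ and $M$ in degree $n$.

Let $\tau$ be the operation on $\NN$-graded algebras that sets the degrees above
$2n$ equal to zero. Form the graded $P$-algebra
\[ F:=P\times_{\one}\tau(\Sym M)=P\oplus M\oplus\Sym^2M\ .\]
In $F$ we have $h\cdot M=0$. Using the map
$(-q,\mathrm{id})\colon\Sym^2M\to\LL^n\oplus\Sym^2M=F^{2n}$, put
\[ B:=\tau\bigl(F\otimes_{\Sym(\Sym^2M)}\one\bigr)\ .\]
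This agrees with $F$ in degrees below $2n$. In degree $2n$ it is the cone of
$(-q,\mathrm{id})$, namely $\LL^n$. Thus $B=P\oplus M$ is of type $(M,q)$.

The resulting grading of $\hh(Y)$ is the cohomological one. Indeed, as
$h\cdot M=0$ and $M$ is self-dual, hard Lefschetz forces the cohomology of $M$ to
lie in degree $n$.
\end{proof}

\section{Main result for intersections of quadrics}

\begin{theorem}\label{main}
Let $Y$ be a smooth complete intersection of dimension $n$, either of three
quadrics with $n\ge10$ even, or of two quadrics with $n\ge7$ odd. Then $Y$ is
motivically formal.
\end{theorem}

\begin{proof}
Proposition \ref{quadrics} applies, with $c=n/2-1$ in the first case and
$c=(n-1)/2$ in the second. The inequality $3c\ge n+2$ becomes $n\ge10$ and
$n\ge7$ respectively. Now use Theorem \ref{crit}.
\end{proof}

\begin{corollary}
Let $X$ be a product of varieties as in Theorem \ref{main}. Then $X$ is
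motivically formal. In particular, the commutative differential graded algebra
computing the higher Chow groups of $X$ has a model with an extra grading, which
induces an MCK grading on these groups.
\end{corollary}

\begin{proof}
The motive of a product is the tensor product of the motives as a commutative
algebra, and a tensor product of graded algebras is graded. For the second
statement, apply the lax symmetric monoidal functor
$\bigoplus_jR\Hom(\one,-(j))$.
\end{proof}

\section{Double planes}

\subsection{Massey products of divisors}

Let $u,v,w\in H^{2,1}(X)$ satisfy $uv=vw=0$. Their Massey product
$\langle u,v,w\rangle\subset H^{5,3}(X)$ is a coset of
$u\cdot H^{3,2}(X)+H^{3,2}(X)\cdot w$.

\begin{lemma}\label{zero}
Let $S$ be an associatively formal surface with $H^1(S,\OO_S)=0$. Then every
Massey product of three divisor classes on $S$ contains $0$.
\end{lemma}

\begin{proof}
The algebra computing $H^{\ast,\ast}(S)$ has an extra grading, and its cohomology
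lies in degrees $0,\dots,4$ for this grading. Divisor classes have degree $2$,
since $A^1(S)$ injects into $H^2(S,\QQ_\ell)$. Choose homogeneous cocycles and
null-homotopies. The resulting element of the Massey product has degree $6$, so
it vanishes.
\end{proof}

\begin{lemma}\label{support}
Let $X$ be smooth, and let $Z,W\subset X$ be disjoint closed subsets. Let
$u\in H^{2,1}(X)$, $v\in H^{2,1}_Z(X)$ and $w\in H^{2,1}_W(X)$. Suppose
$\gamma\in H^{3,2}(X\setminus Z)$ has boundary $uv\in H^{4,2}_Z(X)$. Then
$\langle u,v,w\rangle$ is defined. Up to sign, it contains the image of
\[ \gamma\cdot w\ \in\ H^{5,3}_W(X\setminus Z)=H^{5,3}_W(X)\ .\]
\end{lemma}

\begin{proof}
Choose differential graded algebras computing the motivic cohomology of
$X\setminus Z$, $X\setminus W$ and their intersection, with surjective
restriction maps. By Mayer--Vietoris, their fiber product computes the motivic
cohomology of $X$. The kernels $I_Z,I_W$ of its two projections compute
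cohomology with supports in $Z$ and $W$, and $I_ZI_W=0$.

Represent $u,v,w$ by cocycles, with $v\in I_Z$ and $w\in I_W$. Then $vw=0$ as a
cochain. Lift $\gamma$ to a cochain $g$. After changing $g$ by an element of
$I_Z$, we have $dg=uv$. The cocycle $gw$ represents an element of the Massey
product. It lies in $I_W$, and restricts to $\gamma\cdot w$ on $X\setminus Z$.
\end{proof}

\subsection{A two-nodal double plane}

Let $g,c_0,c_1$ be general ternary cubic forms, and put $f_0:=g^2+c_0c_1$. The
surface $S_0\colon y^2=f_0$ is a smooth K3 surface. We write $\iota_0$ for its
covering involution. For $s\in\C$, the plane cubic
\[ C_s\colon\ s^2c_0+2sg-c_1=0\]
lifts to $S_0$ by $y=g+sc_0$. The lifts of the smooth $C_s$ cover a dense open
subset of $S_0$, and the points of this subset generate $A_0(S_0)$. The class
$[x]+[\iota_0x]$ is independent of $x$, whereas $A_0(S_0)\ne\QQ$ by Mumford's
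theorem \cite{Mu}. So there are a smooth $C_s$ and a point $x$ on its lift with
\begin{equation}\label{mumford}
 [x]-[\iota_0x]\ne0\quad\hbox{in }A_0(S_0)\ .
\end{equation}

Fix $k\ge9$. Let $C\to C_s$ be a connected \'etale cover of degree $k$, and let
$\psi\colon C\to S_0$ be its composition with the lift. The pullback of $\OO(1)$
to $C$ has degree $3k$. A $k$th root of it embeds $C$ as a smooth cubic
$\{c=0\}$ in a second plane $\PP^2$. The map $C\to C_s$ is then given by three
sections of $\OO_C(k)$ without common zero, and these lift to forms of degree
$k$.

Choose $q_1\in C$ with $\psi(q_1)=x$. Choose a line $L$ through $q_1$, meeting
$C$ in three distinct points $q_1,q_2,q_3$.

\begin{lemma}\label{nodes}
Let $p,p'\in L\setminus C$ be distinct. There is a morphism
$\varphi\colon\PP^2\to\PP^2$, given by forms of degree $k$ and extending
$C\to C_s$, such that the curve $f_0(\varphi)=0$ has ordinary nodes at $p,p'$ and
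is smooth elsewhere.
\end{lemma}

\begin{proof}
We may add to each of the three forms any multiple of $c$. Forms of degree
$k-3\ge5$ take arbitrary $2$-jets at two points. So we can prescribe the $2$-jets
of $\varphi$ at $p$ and $p'$. We choose them so that $\varphi$ is defined at
these points and $f_0(\varphi)$ has nodes there.

We remain free to add $c$ times forms of degree $k-3$ that vanish to order $3$ at
$p$ and $p'$. As $k-3\ge6$, these forms have no other common zero. So the value
of $\varphi$ can be varied arbitrarily at any point outside $C\cup\{p,p'\}$. By
Bertini, a general $\varphi$ has no base point on this open set, and
$f_0(\varphi)=0$ is smooth there.

On $C$ there are no base points, and $f_0(\varphi)$ has a fixed finite set of
zeros. At each of them, the derivative of $\varphi$ normal to $C$ can be varied
arbitrarily. So the general curve $f_0(\varphi)=0$ is smooth at these points too.
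\end{proof}

Let $S$ be the minimal resolution of the double plane $y^2=f_0(\varphi)$, and
$\iota$ its covering involution. It satisfies $H^1(S,\OO_S)=0$, and comes with
morphisms
\[ \sigma\colon S\to\PP^2\ ,\qquad \rho\colon S\to S_0\ ,\qquad
   \rho\iota=\iota_0\rho\ .\]
Let $e,e'\subset S$ be the $(-2)$-curves over $p,p'$. The maps $\psi$ and
$\iota_0\psi$ define two lifts $C^+,C^-\subset S$ of $C$, disjoint from
$e\cup e'$. Put
\[ u:=e+e'\ ,\qquad v:=e-e'\ ,\qquad w:=C^+-C^-\ .\]

\begin{proposition}\label{massey}
The Massey product $\langle u,v,w\rangle$ is defined. If $p'$ is fixed and
$p\in L$ is very general, it does not contain $0$.
\end{proposition}

\begin{proof}
{\em Step 1: a representative.}
Choose a coordinate $t$ on $L$ with $t(p')=\infty$, and put $\lambda:=t-t(p)$.
The push-forward of the unit $\lambda$ from $L\setminus\{p,p'\}$ is a class
\[ \gamma_0\in H^{3,2}\bigl(\PP^2\setminus\{p,p'\}\bigr)\]
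with boundary $[p]-[p']$.

Let $Z:=e\cup e'$. The group $H^{4,2}_Z(S)=A_0(e)\oplus A_0(e')$ is $\QQ^2$. In
it, $uv=(-2,2)$ and $\sigma^\ast([p]-[p'])=(2,-2)$. So Lemma \ref{support}
applies, with $\gamma=-\sigma^\ast\gamma_0$ and $W=C^+\cup C^-$. As $L$ is
transverse to $C$, we have
$\gamma_0|_C=\sum_i[q_i]\cdot\{\lambda(q_i)\}$. By the projection formula,
$\langle u,v,w\rangle$ contains, up to sign,
\[ m:=\sum_{i=1}^3\bigl([q_i^+]-[q_i^-]\bigr)\cdot\{t(q_i)-t(p)\}\ ,\]
where $q_i^\pm\in C^\pm$ lie over $q_i$.

\smallskip\noindent{\em Step 2: the indeterminacy.}
Consider
\[ \Theta:=(1-\iota_0^\ast)\circ\rho_\ast\colon\ H^{5,3}(S)\to H^{5,3}(S_0)\ .\]
This map kills $\iota$-invariant classes. It also kills $u\cdot H^{3,2}(S)$,
because $\rho$ contracts $e$ and $e'$ to fixed points of $\iota_0$.

We claim that it kills $z\cdot w$ for every $z\in H^{3,2}(S)$. If $z$ is
anti-invariant, then $z\cdot w$ is invariant. If $z$ is invariant, it comes from
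$S/\iota$, which is the blow-up of $\PP^2$ at $p$ and $p'$. So $z$ is a sum of
terms $D\cdot\{a\}$, with $a\in\C^\ast$ and $D$ an invariant divisor class. The
invariant divisor classes are spanned by $e$, $e'$ and the ramification curve
$R$. We have $e\cdot w=e'\cdot w=0$. The class $R\cdot w$ is anti-invariant and
supported on the fixed locus, so it vanishes too. This proves the claim.

It now suffices to show that $\Theta(m)\ne0$.

\smallskip\noindent{\em Step 3: a residue.}
Put $z_i:=[\psi(q_i)]-[\iota_0\psi(q_i)]\in A_0(S_0)$. Then
\[ \Theta(m)=2\sum_{i=1}^3z_i\cdot\{t(q_i)-t(p)\}\ .\]
The surface $S$ depends on $p$, but $S_0$ and the $z_i$ do not. Let
$F\subset\C$ be a countable algebraically closed field over which $S_0$, the
points $\psi(q_i)$ and the numbers $t(q_i)$ are defined. Take $p$ such that
$T:=t(p)$ is transcendental over $F$.

The formula above defines a class in $H^{5,3}(S_{0,F(T)})$. Its residue at
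$T=t(q_1)$ is $\pm2z_1$, which is non-zero by \eqref{mumford}. Motivic cohomology
with rational coefficients injects under field extensions. Hence $\Theta(m)\ne0$
over $\C$.
\end{proof}

\subsection{The very general double plane}

We need to specialize formality along a family whose total space is an algebraic
space. For the six operations in this generality, see \cite[Appendix A]{Kh}. The
functor used below is a version of Ayoub's nearby cycle functor \cite{Ay}.

\begin{lemma}\label{special}
Let $\XX$ be a smooth proper algebraic space over $\C[[t]]$, with projective
fibers. If the geometric generic fiber is associatively formal, so is the special
fiber $X_0$.
\end{lemma}

\begin{proof}
Let $O:=\bigcup_m\C[[t^{1/m}]]$. Its fraction field $K$ is algebraically closed.
Let $j$ and $i$ be the inclusions of the generic and closed points of $\Spec O$.
The functor $i^\ast j_\ast\colon\DM(K)\to\DM$ is lax symmetric monoidal. By purity
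and continuity,
\[ \Gamma:=i^\ast j_\ast\one=\one\oplus\one(-1)[-1]\ .\]
This is the free commutative algebra on $\one(-1)[-1]$, so it has an augmentation
$\Gamma\to\one$. We get a lax symmetric monoidal functor
$\Psi:=i^\ast j_\ast(-)\otimes_\Gamma\one$.

On dualizable objects, the projection formula gives $\Psi j^\ast\simeq i^\ast$,
compatibly with tensor products. The motive of $\XX$ over the base is dualizable.
Hence $\Psi\hh(\XX_K)\simeq\hh(X_0)$ as algebras, and $\Psi$ carries a grading of
$\hh(\XX_K)$ to a grading of $\hh(X_0)$.

Each projector on $\XX_K$ extends to a relative correspondence over some
$\C[[t^{1/m}]]$, and $\Psi$ sends it to its specialization. By smooth proper base
change, the specialized projectors induce the K\"unneth projectors of $X_0$.
\end{proof}

\begin{theorem}\label{main2}
Let $k\ge9$, and let $f$ be a ternary form of degree $6k$ whose coefficients are
algebraically independent over $\QQ$. The double plane $y^2=f$ is not
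associatively formal. In particular, it is not motivically formal.
\end{theorem}

\begin{proof}
Take $S$ and $\varphi$ as in Proposition \ref{massey}. By Lemma \ref{zero}, $S$
is not associatively formal.

Let $f_1$ be a very general form of degree $6k$, and consider the family
\[ y^2=f_0(\varphi)+t^2f_1\]
over $\C[[t]]$. The only singularities of its total space are two ordinary double
points, over $p$ and $p'$ at $t=0$. A small resolution (\cite{At}, \cite{Ar}) is a
smooth proper algebraic space over $\C[[t]]$ with special fiber $S$. By Lemma
\ref{special}, the geometric generic fiber is not associatively formal.

The coefficients of $f_0(\varphi)+t^2f_1$ are algebraically independent over
$\QQ$. So there is a field isomorphism $K\cong\C$ carrying this form to $f$, and
the theorem follows.
\end{proof}

\begin{remark}
The primitive motive of a general even-dimensional intersection of three quadrics
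is that of a double plane, tensored with $\LL^{n/2-1}$ \cite{La}. The twist
accounts for the difference between Theorems \ref{main} and \ref{main2}. For large
$n$ it puts all products of three or more primitive classes in the range of Lemma
\ref{vanish}. For the surface itself there is no such vanishing.
\end{remark}

\end{document}
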